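# Weintraub's conjecture by symmetrizing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a half-page proof that every even partition of $2nk$ with at most $k$ parts occurs in $\mathrm{Sym}^k(\mathrm{Sym}^{2n}\mathbb C^d)$ for $k\le d$. We write down a highest weight vector that is itself a sum of squares of nonzero real polynomials, so no calculation is needed to see that it is nonzero. The same construction gives a lower bound on multiplicities, with any irreducible polynomial representation of even highest weight in place of $\mathrm{Sym}^{2n}\mathbb C^d$.

## 1. Introduction

Let $V_\mu$ denote the irreducible representation of $\mathrm{GL}_d=\mathrm{GL}_d(\mathbb C)$ with highest weight $\mu$.

**Theorem 1** (Bürgisser–Christandl–Ikenmeyer). *Let $k,n,d\in\mathbb N$ with $k\le d$, and let $\lambda$ be a partition of $kn$ with at most $k$ parts. Then $V_{2\lambda}$ occurs in $\mathrm{Sym}^k(\mathrm{Sym}^{2n}\mathbb C^d)$.*

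### Previous proofs

Weintraub [We] conjectured this statement. Manivel [Ma] proved an asymptotic version, and Bowman and Paget [BP] later gave an elementary proof in the stable range. I know of three routes to the full theorem.

1. **The original proof** [BCI] constructs a vector in the $2\lambda$-isotypic component of $(\mathbb C^d)^{\otimes 2nk}$ and a second vector in the plethysm. It shows that their inner product is a nonzero sum of real squares. It uses the positivity criterion for Kostka numbers, Zariski density, and orthogonality of isotypic components.

2. **Manivel and Michałek** [MM] pass by duality to $\mathrm{Sym}^k(\bigwedge^{2n}W)$. They build a highest weight vector by an algorithm with three kinds of steps, and then show by a sign analysis that one coefficient survives symmetrization.

3. **The tableau form of the original proof** is the simplest I know. One attaches a highest weight tensor to a tableau whose columns come in equal pairs, and projects it to the plethysm. One then derives a contraction formula and evaluates the projection at a suitable sum of powers of real linear forms. The value is a nonzero sum of squares. For this method see the survey of Bläser and Ikenmeyer [BI], and also [BIP, Proposition 2.3], where it is applied to even rectangles with an added row.

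### What is new

Each of these proofs constructs a vector and then shows that it survives symmetrization by computing a pairing or a coefficient. The proof below eliminates that second stage. We square in a polynomial ring on which $S_k$ acts by ring automorphisms, so the symmetrization of a square is already a sum of squares.

The proof therefore needs no test vector, contraction formula, generic point or sign analysis. It also uses no Kostka numbers and no duality. Its only input from representation theory is that a highest weight vector generates an irreducible module.

The individual ingredients are known. The idea that evenness should be exploited through real squares is due to [BCI]. The polynomial model and the products of minors are classical; see Howe [Ho] and Kimoto–Lee [KL, §2]. The contribution is the short argument that combines them.

Section 2 contains the entire proof. Section 3 proves a multiplicity bound and is not needed for Theorem 1.

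## 2. The proof

We use the following standard fact [Fu, §8.2]. Suppose that a finite-dimensional polynomial $\mathrm{GL}_d$-module contains a vector $v\neq0$ such that

$$
b\cdot v=b_{11}^{\mu_1}\cdots b_{dd}^{\mu_d}\,v\qquad\text{for all upper triangular } b\in \mathrm{GL}_d. \tag{1}
$$

Then $v$ generates a copy of $V_\mu$. Such a $v$ is called a *highest weight vector of weight $\mu$*.

Let $x_1,\dots,x_k$ be column vectors, each consisting of $d$ indeterminates. Let $\mathrm{GL}_d$ act on polynomials in these $kd$ indeterminates by

$$
(g\cdot p)(x_1,\dots,x_k)=p(g^{T}x_1,\dots,g^{T}x_k).
$$

The forms of degree $m$ in one vector make up $\mathrm{Sym}^m\mathbb C^d$. Hence $\mathrm{Sym}^k(\mathrm{Sym}^m\mathbb C^d)$, the symmetric part of $(\mathrm{Sym}^m\mathbb C^d)^{\otimes k}$, is the space of polynomials that are homogeneous of degree $m$ in each $x_i$ and symmetric in $x_1,\dots,x_k$.

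**Proof of Theorem 1.** Let $c_1,c_2,\dots$ be the column lengths of the Young diagram of $\lambda$. Each is at most $k$, and their sum is $kn$. Cut the list

$$
x_1,\dots,x_k,\ \ x_1,\dots,x_k,\ \ \dots,\ \ x_1,\dots,x_k\qquad(n\text{ repetitions})
$$

into consecutive blocks of lengths $c_1,c_2,\dots$. Regard the $j$-th block as a $d\times c_j$ matrix, and let $D_j$ be the determinant of its top $c_j$ rows. Put

$$
f=\prod_j D_j,\qquad\qquad F=\sum_{\sigma\in S_k}f(x_{\sigma(1)},\dots,x_{\sigma(k)})^2 .
$$

*$F$ lies in the plethysm.* Each $x_i$ occurs $n$ times in the list, so $f$ is homogeneous of degree $n$ in each $x_i$. Thus $F$ is homogeneous of degree $2n$ in each $x_i$, and it is symmetric by construction.

*$F$ is nonzero.* A block has length at most $k$, so its vectors are distinct. Hence every $D_j$ is nonzero, and so is $f$. Thus $F$ is a sum of squares of nonzero real polynomials.

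*$F$ satisfies (1) with $\mu=2\lambda$.* If $b$ is upper triangular, then $b^T$ is lower triangular, so $b\cdot D_j=b_{11}\cdots b_{c_jc_j}D_j$. Exactly $\lambda_i$ of the $c_j$ are at least $i$, so $b$ multiplies $f$ by $\prod_i b_{ii}^{\lambda_i}$. It therefore multiplies every summand of $F$ by $\prod_i b_{ii}^{2\lambda_i}$.

So $F$ generates a copy of $V_{2\lambda}$ in $\mathrm{Sym}^k(\mathrm{Sym}^{2n}\mathbb C^d)$. ∎

**Example.** Take $k=3$, $n=2$ and $\lambda=(4,2)$. The column lengths are $2,2,1,1$, and the list is cut as $x_1x_2\,|\,x_3x_1\,|\,x_2\,|\,x_3$. Write $[ij]$ for the top $2\times2$ minor of $(x_i\ x_j)$ and $[i]$ for the top entry of $x_i$. Then $f=[12][31][2][3]$, and

$$
\tfrac12F=\big([12][13][2][3]\big)^2+\big([12][23][1][3]\big)^2+\big([13][23][1][2]\big)^2
$$

is a highest weight vector of weight $(8,4)$ in $\mathrm{Sym}^3(\mathrm{Sym}^4\mathbb C^d)$.

## 3. A multiplicity bound

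The passage from $f$ to $F$ works for every real highest weight vector $f$. Applying it to all of them gives the following inequality, of which I know no earlier statement.

**Theorem 2.** *Let $\lambda$ and $\mu$ be partitions with at most $d$ parts. Let $t$ be the multiplicity of $V_\lambda$ in $V_\mu^{\otimes k}$, and let $s$ be the multiplicity of $V_{2\lambda}$ in $\mathrm{Sym}^k(V_{2\mu})$. Then*

$$
s\ \ge\ t/k!.
$$

We use the classical model of $V_\mu$ by minors [Fu, §§8.1–8.2]. Let $Y$ be a $d\times d$ matrix of indeterminates, with $(g\cdot p)(Y)=p(g^TY)$. For each column of $\mu$, of length $c$ say, choose a $c\times c$ minor from the first $c$ columns of $Y$, and multiply the chosen minors. The span $A_\mu$ of all such products is a $\mathrm{GL}_d$-module isomorphic to $V_\mu$. By definition, $A_\mu$ is spanned by real polynomials and $A_\mu A_\mu\subseteq A_{2\mu}$.

We also use the standard fact that the multiplicity of $V_\mu$ in a finite-dimensional polynomial module is the dimension of the space of solutions of (1).

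**Proof.** Take $k$ matrices $Y_1,\dots,Y_k$ of independent indeterminates. Identify $V_\mu^{\otimes k}$ with the span $T_\mu$ of the products $p_1(Y_1)\cdots p_k(Y_k)$, where $p_i\in A_\mu$. Then $T_\mu T_\mu\subseteq T_{2\mu}$, and $\mathrm{Sym}^k(V_{2\mu})$ is the symmetric part of $T_{2\mu}$.

Let $H$ be the space of real polynomials in $T_\mu$ that satisfy (1) with weight $\lambda$. Let $H'$ be the space of real symmetric polynomials in $T_{2\mu}$ that satisfy (1) with weight $2\lambda$. The corresponding spaces of complex polynomials are stable under conjugation of coefficients, because $\overline{b\cdot p}=\bar b\cdot\bar p$. Hence $\dim_{\mathbb R}H=t$ and $\dim_{\mathbb R}H'=s$.

Evaluations at real points span the dual of $H'$. So there are $s$ points $z_1,\dots,z_s$, each a $k$-tuple of real matrices, such that only the zero element of $H'$ vanishes at all of them. Let $Z$ be the set of points obtained from the $z_i$ by permuting their $k$ components. Then $|Z|\le k!\,s$.

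Suppose that $f\in H$ vanishes on $Z$. Then

$$
F=\sum_{\sigma\in S_k}f(Y_{\sigma(1)},\dots,Y_{\sigma(k)})^2
$$

lies in $H'$ and vanishes at every $z_i$, so $F=0$. Since $f$ is real, this forces $f=0$. Thus the linear restriction map $H\to\mathbb R^Z$ is injective, and $t\le k!\,s$. ∎

For $\mu=(n)$, Pieri's rule says that $t$ is the Kostka number $K_{\lambda,(n^k)}$. The multiplicity in Theorem 1 is therefore at least $K_{\lambda,(n^k)}/k!$, for all values of the parameters. When $\lambda$ and $n$ are scaled to infinity, sharper asymptotic results are due to Kuppel [Ku].
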